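\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inte}{int}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the spectral Kasue theorem]{A short proof of rigidity under spectral Ricci bounds and mean-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp spectral Kasue theorem of Antonelli--Li--Sweeney. The theorem concerns a complete, possibly noncompact, manifold $M^n$ whose boundary is disconnected and has a compact component. It says that
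\[
\lambda_1(-\gamma\Delta+\Ric)\geq0,\qquad H_{\partial M}\geq 0
\]
force $M$ to be a product $[0,L]\times\Sigma$, where $0\leq\gamma<4$ for $n=2$ and $0\leq\gamma<\frac{n-1}{n-2}$ for $n\geq3$. We reduce it to the classical case $\gamma=0$ using an explicit bump function and the second variation of one weighted geodesic, found by minimizing in a compact set.

The same argument proves their theorems on $\pi_1(M,\partial M)$ and on metrics of positive sectional curvature, with the strict inequality now required at only one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary, complete as a metric space. We write $\Ric(x)$ for the least eigenvalue of the Ricci tensor at $x$, $\nu$ for the outward unit normal, and $H_{\partial M}=\operatorname{div}_{\partial M}\nu$. For $\gamma\geq0$ set
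\[
\cL_\gamma u:=-\gamma\Delta u+\Ric\cdot u,\qquad
\cB_\gamma u:=\gamma\langle\nabla u,\nu\rangle+H_{\partial M}\,u.
\]
A \emph{$\gamma$-supersolution} is a positive function $u$, locally $C^{2,\alpha}$ up to the boundary, with
\begin{equation}\label{eq:super}
\cL_\gamma u\geq0\ \text{ on }M,\qquad \cB_\gamma u\geq0\ \text{ on }\partial M.
\end{equation}
The conditions $\lambda_1(-\gamma\Delta+\Ric)\geq0$, in the Neumann sense, and $H_{\partial M}\geq0$ provide such a function; see \cite[Section 1]{ALS26}. As in that paper, we work with the more general hypothesis \eqref{eq:super}.

The model result is due to Kasue \cite[Theorem B(1)]{Kas83}: \emph{if $\Ric\geq0$, $H_{\partial M}\geq0$, and $\partial M$ is disconnected and has a compact component $\Sigma$, then $M$ is isometric to $[0,L]\times\Sigma$ for some $0<L<\infty$.}

Spectral versions of the Cheeger--Gromoll theorem, for $\gamma<\frac4{n-1}$, were obtained by Antonelli--Pozzetta--Xu \cite{APX24} and by Catino--Mari--Mastrolia--Roncoroni \cite{CMMR24}, and for manifolds with boundary by Hong--Wang \cite{HW25}. Antonelli--Li--Sweeney \cite{ALS26} discovered that Kasue's theorem has a spectral version for all $\gamma<\frac{n-1}{n-2}$ when $n\geq3$. Since then, weighted Busemann functions have given a new proof of the spectral Cheeger--Gromoll theorem \cite{HW26}, and warped splittings at $\gamma=\frac{n-1}{n-2}$ under an extra completeness hypothesis \cite{SWZ26}. The purpose of this note is to prove the results of \cite{ALS26} by a shorter and more elementary argument.

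\subsection{Main results}
We begin with the rigidity theorem, which is \cite[Theorem 1]{ALS26}.

\begin{theorem}\label{thm:split}
Let $0\leq\gamma<4$ if $n=2$, and $0\leq\gamma<\frac{n-1}{n-2}$ if $n\geq3$. Suppose that $M$ carries a $\gamma$-supersolution, and that $\partial M$ is disconnected and has a compact component $\Sigma$. Then $\Ric\geq0$, $H_{\partial M}\geq0$, and
\[
(M,g)\cong([0,L]\times\Sigma,\dd t^2+g_\Sigma),\qquad 0<L<\infty,\quad \Ric_{g_\Sigma}\geq0.
\]
\end{theorem}

Here is the idea. We show that on such a manifold every $\gamma$-supersolution $u$, with $\gamma>0$, solves $\cL_\gamma u=0$. Indeed, strict inequality at one point can be spread over a shell surrounding $\Sigma$. A shortest weighted path from $\Sigma$ to the rest of the boundary, or to a distant sphere around $\Sigma$, crosses this shell and is therefore unstable. On the other hand, if $u$ is not constant and $\beta>\gamma$, then $u^{\gamma/\beta}$ is a $\beta$-supersolution but not a solution. So $u$ is constant, and Kasue's theorem applies.

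\begin{remark}
Let us compare this with earlier work.
\begin{enumerate}
\item The proof in \cite{ALS26}, the only earlier proof of Theorem~\ref{thm:split} known to us, also shows that $u$ is constant and then quotes Kasue. To do so it constructs a weighted minimizer through every point of $M$. This takes a geodesic capturing argument with a three-parameter family of weights, and several successive limits of curves that might escape to infinity. We fix one weight and use one compact curve, whose position does not matter. Our reduction also needs no rays, Laplacian comparison, maximum principle or elliptic regularity, on which the method of \cite{HW26,SWZ26} rests.

\item The plan of first excluding strict supersolutions, and then exploiting the room in $\gamma$, is that of \cite{CMMR24}. It is carried out there for manifolds without boundary, by means of criticality theory. We replace that theory with Lemma~\ref{lem:spread} and the identity \eqref{eq:power}. Spreading positivity by local deformations is an old device \cite{Ehr76}, and related perturbations of $u$ appear in \cite[Lemma 2.2]{APX24} and \cite[Lemma 3.3]{HW25}.

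\item Lemma~\ref{lem:stab} is a form of the conformal second variation inequality of Shen--Ye \cite{SY97}; compare \cite[Lemma 1]{ALS26}. The observation that a bound on weighted length controls the cut-off error comes from \cite[Lemma 3]{ALS26}. We prove what we need of both.
\end{enumerate}
\end{remark}

The next two statements are \cite[Theorems 2 and 3]{ALS26}, except that there one of the inequalities in \eqref{eq:super} is assumed strict on its whole domain. We call a $\gamma$-supersolution \emph{somewhere strict} if one of these inequalities is strict at some point.

\begin{theorem}\label{thm:pi}
Let $0\leq\gamma<4$ if $n=2$, and $0\leq\gamma\leq\frac{n-1}{n-2}$ if $n\geq3$. Suppose that $\partial M$ has a compact component and that $M$ carries a somewhere strict $\gamma$-supersolution. Then $\pi_1(M,\partial M)=0$, that is, $\partial M$ is connected and $\pi_1(\partial M)\to\pi_1(M)$ is onto.
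\end{theorem}

\begin{theorem}\label{thm:sect}
Let $M^n$ be compact with $n\neq4$. Let $\gamma\geq0$, with $\gamma\leq\frac{n-1}{n-2}$ if $n\geq3$. If $M$ carries a somewhere strict $\gamma$-supersolution $u$, then it has a metric of positive sectional curvature with strictly mean-convex boundary.
\end{theorem}

\begin{proof}
The deduction is the one in \cite{ALS26}. For $n=2$, Gauss--Bonnet and the divergence theorem give
\[
2\pi\chi(M)=\int_M\frac{\cL_\gamma u}{u}+\int_{\partial M}\frac{\cB_\gamma u}{u}+\gamma\int_M\frac{|\nabla u|^2}{u^2}>0,
\]
so $M$ is a disk, and we take a small spherical cap. For $n\geq3$, $n\neq4$, Lawson--Michelsohn \cite[Theorem 1.1]{LM84} (with the Poincar\'e conjecture if $n=3$) show that every compact $M$ with $\pi_1(M,\partial M)=0$ has such a metric. Now apply Theorem~\ref{thm:pi}.
\end{proof}

Together with Theorem~\ref{thm:pi}, the following recovers \cite[Corollary 1]{ALS26}. For the sharpness of the ranges of $\gamma$, see the examples in \cite[Section 3]{ALS26}.

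\begin{corollary}\label{cor}
Let $\gamma$ be as in Theorem~\ref{thm:split}. Suppose that $\partial M$ has a compact component and that $M$ carries a $\gamma$-supersolution. If $\pi_1(M,\partial M)\neq0$, then $M$ has a Riemannian cover of degree at most two by a product $[0,L]\times\Sigma$, with $\Sigma$ compact and $\Ric_{g_\Sigma}\geq0$.
\end{corollary}

\textbf{Structure of the paper.} Section~\ref{sec:prelim} contains two lemmas, Section~\ref{sec:rigid} the proof of Theorem~\ref{thm:split}, and Section~\ref{sec:top} the topological consequences.

\section{Preliminaries}\label{sec:prelim}

In this section we assume
\begin{equation}\label{eq:range}
0<\gamma<4\ \text{ if }n=2,\qquad 0<\gamma\leq\tfrac{n-1}{n-2}\ \text{ if }n\geq3.
\end{equation}

\subsection{Stability of weighted geodesics}
Given a $\gamma$-supersolution $u$, put
\[
f:=\gamma\log u,\qquad W:=u^{-1}\cL_\gamma u\geq0,\qquad a:=\max\Big\{0,\frac{n-3}{n-1}\Big\}\in[0,1).
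\]
Let $E(\sigma):=\int_\sigma e^f\,\dd\ell_g$ be the length of a curve $\sigma$ in the metric $\widetilde g:=e^{2f}g$.

\begin{lemma}\label{lem:stab}
Let $\Sigma$ be a component of $\partial M$, and let $Z\supset\partial M\setminus\Sigma$ be a closed set disjoint from $\Sigma$. Let $\sigma:[0,\ell]\to M$ have unit $g$-speed and minimize $E$ among curves from $\Sigma$ to $Z$. Let $\psi$ be Lipschitz on $[0,\ell]$, with $\psi(\ell)=0$ if $\sigma(\ell)\notin\partial M$. Then, for a constant $C=C(n,\gamma)$,
\begin{equation}\label{eq:stab}
\int_0^\ell e^{af}W\psi^2\,\dd t\leq C\int_0^\ell e^{af}(\psi')^2\,\dd t.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take $\psi$ smooth. Set $\zeta:=e^{(1+a)f/2}\psi$ and $T:=\sigma'$. No proper subarc of $\sigma$ joins $\Sigma$ to $Z$, so $\sigma((0,\ell))\subset\inte M$. Hence $\sigma$ is a reparameterized $\widetilde g$-geodesic, that is, $\nabla_TT=\nabla f-f'T$. Moreover $T(0)=-\nu$, and $T(\ell)=\nu$ if $\sigma(\ell)\in\partial M$.

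Apply the second variation formula for length in the $C^{2,\alpha}$ metric $\widetilde g$ to the fields $\zeta e_i$, where $e_1,\dots,e_{n-1}$ is a $\widetilde g$-parallel orthonormal frame normal to $\sigma$. Summing over $i$, and recalling that the $\widetilde g$-length element is $e^f\dd t$, we get
\begin{equation}\label{eq:index}
\sum_{t\in\{0,\ell\},\ \sigma(t)\in\partial M}\widetilde H\,\zeta^2
\leq\int_0^\ell e^{-f}\Big[(n-1)(\zeta')^2-\widetilde{\Ric}(T,T)\,\zeta^2\Big]\dd t.
\end{equation}
The conformal change formulas are
\begin{align*}
\widetilde{\Ric}(T,T)&=\Ric(T,T)-\Delta f-(n-2)\big[\nabla^2f(T,T)+|\nabla f|^2-(f')^2\big],\\
\widetilde H&=e^{-f}\big[H_{\partial M}+(n-1)\langle\nabla f,\nu\rangle\big].
\end{align*}
The first bracket equals $f''$, by the geodesic equation. Also $\Ric-\Delta f=W+\gamma^{-1}|\nabla f|^2$ and $H_{\partial M}+\langle\nabla f,\nu\rangle\geq0$. Thus
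\[
\widetilde{\Ric}(T,T)\geq W+\gamma^{-1}(f')^2-(n-2)f'',\qquad
\widetilde H\geq(n-2)e^{-f}\langle\nabla f,\nu\rangle.
\]
In particular, the left side of \eqref{eq:index} is at least
\[
(n-2)\Big[e^{-f}f'\zeta^2\Big]_0^\ell
=(n-2)\int_0^\ell e^{-f}\big[f''\zeta^2-(f')^2\zeta^2+2f'\zeta\zeta'\big]\dd t.
\]
When we insert these bounds in \eqref{eq:index}, the terms with $f''$ cancel and leave
\[
\int_0^\ell e^{af}W\psi^2\,\dd t\leq\int_0^\ell e^{-f}\Big[(n-1)(\zeta')^2-2(n-2)f'\zeta\zeta'+\big(n-2-\gamma^{-1}\big)(f')^2\zeta^2\Big]\dd t.
\]

If $n\geq3$, then $\gamma^{-1}\geq\frac{n-2}{n-1}=\frac{1+a}2$, so the last integrand is at most
\[
(n-1)e^{-f}\Big(\zeta'-\frac{n-2}{n-1}f'\zeta\Big)^2=(n-1)e^{af}(\psi')^2.
\]
If $n=2$, then $a=0$ and the integrand equals
\[
\Big(\psi'+\frac12f'\psi\Big)^2-\frac1\gamma(f'\psi)^2\leq\frac4{4-\gamma}(\psi')^2,
\]
where we used $(x+y)^2\leq\frac{x^2}{1-\theta}+\frac{y^2}\theta$ with $\theta=\gamma/4$.
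\end{proof}

\subsection{Spreading a strict inequality}
Let $h$ be smooth, $h_+:=\max\{h,0\}$, and $k\geq4$ an integer. Then $h_+^k$ is $C^3$, and
\begin{equation}\label{eq:bump}
-\cL_\gamma(h_+^k)=h_+^{k-2}\Big[\gamma k(k-1)|\nabla h|^2+\gamma k\,h\Delta h-\Ric\cdot h^2\Big].
\end{equation}
On a compact set where $\nabla h\neq0$, the bracket is positive for all large $k$.

\begin{lemma}\label{lem:spread}
Suppose that some $\gamma$-supersolution $u$ has $\cL_\gamma u\not\equiv0$. Then for every compact $K\subset\inte M$ there is a $\gamma$-supersolution $v$ with $\cL_\gamma v>0$ on $K$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $p\in\inte M$ such that $\cL_\gamma v(p)>0$ for some $\gamma$-supersolution $v$. It is open and nonempty. Finite sums of $\gamma$-supersolutions are $\gamma$-supersolutions, so it suffices to prove $S=\inte M$. Since $\inte M$ is connected, we need only show that $S$ is closed in it.

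Let $q\in\overline S\cap\inte M$. Choose $p\in S$ close to $q$, and $r>d_g(p,q)$, so that $\overline{B_r(p)}$ lies in a normal ball about $p$ in $\inte M$. Let $v$ be a $\gamma$-supersolution with $\cL_\gamma v>0$ on $\overline{B_s(p)}$, for some $0<s<r$. The function $h:=r^2-d_g(p,\cdot)^2$ is smooth near $\overline{B_r(p)}$, with $p$ as its only critical point there. By \eqref{eq:bump} we can fix $k$ so that $-\cL_\gamma(h_+^k)>0$ on $B_r(p)\setminus B_s(p)$.

Put $w:=v-\eps h_+^k$. For every $\eps>0$ we have $\cL_\gamma w>0$ on $B_r(p)\setminus B_s(p)$, and $w=v$ outside $B_r(p)$. For small $\eps$ we also have $w>0$ on $M$ and $\cL_\gamma w>0$ on $\overline{B_s(p)}$. Then $w$ is a $\gamma$-supersolution with $\cL_\gamma w(q)>0$, so $q\in S$.
\end{proof}

\section{Rigidity: Proof of Theorem~\ref{thm:split}}\label{sec:rigid}

\begin{proposition}\label{prop}
Assume \eqref{eq:range}. If $\partial M$ is disconnected and has a compact component $\Sigma$, then every $\gamma$-supersolution $u$ satisfies $\cL_\gamma u\equiv0$.
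\end{proposition}

\begin{proof}
Suppose not. By completeness, $\rho:=d_g(\Sigma,\cdot)$ has compact sublevel sets. Fix $\tau>0$ with $2\tau<d_g(\Sigma,\partial M\setminus\Sigma)$. Then $K:=\{\tau\leq\rho\leq2\tau\}$ is a compact subset of $\inte M$. By Lemma~\ref{lem:spread}, after changing $u$ we may assume
\[
\delta:=\min_Ke^{af}W>0.
\]
Let $m$ be the $E$-length of some fixed curve from $\Sigma$ to $\partial M\setminus\Sigma$. With $C$ as in Lemma~\ref{lem:stab}, choose $R>0$ so large that
\begin{equation}\label{eq:R}
C(R+m)R^{-2}<\delta\tau,
\end{equation}
and set
\[
Z:=(\partial M\setminus\Sigma)\cup\{\rho\geq2\tau+R\}.
\]
A curve from $\Sigma$, stopped when it first meets $Z$, stays in the compact set $\{\rho\leq2\tau+R\}$, where $g$ and $\widetilde g$ are comparable. By Arzel\`a--Ascoli there is therefore an $E$-minimizer $\sigma:[0,\ell]\to M$ from $\Sigma$ to $Z$. We parameterize it by $g$-arclength. It satisfies $E(\sigma)\leq m$. Since $\rho\circ\sigma$ is $1$-Lipschitz and runs from $0$ to a value above $2\tau$, the curve spends time at least $\tau$ in $K$.

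If $\sigma(\ell)\in\partial M$, then \eqref{eq:stab} with $\psi\equiv1$ gives $\delta\tau\leq0$, which is false.

Otherwise $\ell\geq\rho(\sigma(\ell))\geq2\tau+R$, and we take $\psi(t):=\min\{1,(\ell-t)/R\}$. For $t>\ell-R$ we have $\rho(\sigma(t))>2\tau$, so $\psi(t)=1$ whenever $\sigma(t)\in K$. Since $0\leq a\leq 1$, we have $e^{af}\leq1+e^f$. Hence \eqref{eq:stab} gives
\[
\delta\tau\leq\frac C{R^2}\int_{\ell-R}^\ell(1+e^f)\,\dd t\leq\frac{C(R+m)}{R^2},
\]
contrary to \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $u$ be a $\gamma$-supersolution. If $\gamma>0$, choose $\beta>\gamma$ still in the range \eqref{eq:range}, and let $v:=u^{\gamma/\beta}$. Then
\begin{equation}\label{eq:power}
\frac{\cL_\beta v}v=\frac{\cL_\gamma u}u+\gamma\Big(1-\frac\gamma\beta\Big)\frac{|\nabla u|^2}{u^2},
\qquad
\frac{\cB_\beta v}v=\frac{\cB_\gamma u}u.
\end{equation}
So $v$ is a $\beta$-supersolution, and $\cL_\beta v\equiv0$ by Proposition~\ref{prop}. By \eqref{eq:power}, $u$ is constant.

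Whether $\gamma=0$ or $u$ is constant, \eqref{eq:super} says that $\Ric\geq0$ and $H_{\partial M}\geq0$. Kasue's theorem gives $M\cong[0,L]\times\Sigma$, and the factor $\Sigma$ inherits nonnegative Ricci curvature.
\end{proof}

\section{Proof of Theorem~\ref{thm:pi} and Corollary~\ref{cor}}\label{sec:top}

Both proofs use a standard covering argument, as in \cite[Section 5]{ALS26}, where it is credited to Galloway.

\begin{lemma}\label{lem:cover}
Suppose that $\partial M$ has a compact component $\Sigma$ and $\pi_1(M,\partial M)\neq0$. Then $M$ has a complete connected Riemannian cover $\widehat M$ whose boundary is disconnected and has a component projecting isometrically onto $\Sigma$.
\end{lemma}

\begin{proof}
If $\partial M$ is disconnected, take $\widehat M=M$. Otherwise $\partial M=\Sigma$, and the image of $\pi_1(\Sigma)$ is a proper subgroup of $\pi_1(M)$. Let $\widehat M$ be the corresponding cover. The inclusion of $\Sigma$ lifts, and its image is a component of $\partial\widehat M$ projecting isometrically onto $\Sigma$. The cover has more than one sheet, so there is another component.
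\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Let $u$ be a somewhere strict $\gamma$-supersolution. If $\gamma=0$, the constant $1$ is a somewhere strict $1$-supersolution. So we may assume \eqref{eq:range}.

We may also assume $\cL_\gamma u\not\equiv0$. Indeed, suppose $\cB_\gamma u(q)>0$ at some $q\in\partial M$. Take coordinates $(x',x_n)$ centered at $q$ in which $M=\{x_n\geq0\}$, and let $h:=r-x_n-|x'|^2$. For small $r>0$ the set $D:=\{h\geq0\}$ is compact in the chart, and $\cB_\gamma u>0$ on $D\cap\partial M$. Extend $h_+$ by zero. Since $\nabla h\neq0$ on $D$, formula \eqref{eq:bump} gives $-\cL_\gamma(h_+^k)>0$ on $\{h>0\}$ for some $k$. For small $\eps>0$, the function $w:=u-\eps h_+^k$ is then a $\gamma$-supersolution with $\cL_\gamma w\not\equiv0$, and we replace $u$ by $w$.

If $\pi_1(M,\partial M)\neq0$, the lift of $u$ to the cover in Lemma~\ref{lem:cover} contradicts Proposition~\ref{prop}.
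\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\partial M$ is disconnected, this is Theorem~\ref{thm:split}. Otherwise, apply Theorem~\ref{thm:split} to the cover in Lemma~\ref{lem:cover} to get $\widehat M\cong[0,L]\times\Sigma$ with $\Sigma=\partial M$. The volume of $\partial\widehat M$ is twice that of $\partial M$, so the cover has degree two.
\end{proof}

\end{document}
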